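\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\tM}{\widetilde{M}}

\begin{document}
\title[The size of the diagonal coinvariant ring]{The size of the diagonal coinvariant ring of $G(r,p,n)$, uniformly in $r$, $p$ and $n$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The analog of Gordon's theorem for $G(r,p,n)$ bounds the dimension of the diagonal coinvariant ring $R$ below by $(h+1)^n$. We improve this bound, for every $p$, by a factor exponential in $\min(r,n)$, and we prove an upper bound of the same form. We also show that $\log(\dim R/(h+1)^n)$ is asymptotic to $r\Psi(n/r)$ when $n\to\infty$ and $\log n=o(r)$. Here $\Psi$ is a bounded concave function, independent of $p$, whose slope at the origin is $\log(2/(e\log 2))$. The proofs are elementary.
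\end{abstract}

\maketitle

\section{Introduction.}

This paper has two aims. The first is to raise the lower bound for the dimension of the diagonal coinvariant ring $R$ of $G(r,p,n)$ by an exponential factor. The second is to show that the new bound has the correct form, however $r$, $p$ and $n$ vary together.

Haiman \cite{Hai1} conjectured, and Gordon \cite{Gor} proved, that the diagonal coinvariant ring of an irreducible Coxeter group of rank $n$ and Coxeter number $h$ has a quotient of dimension $(h+1)^n$. For symmetric groups this quotient is the whole ring \cite{Hai2}. The analog for $G(r,p,n)$ is due to Vale \cite{Val} for $p<r$ and to Griffeth \cite{Gri1} for all $p$, and the other complex reflection groups are treated in \cite{GoGr}. Griffeth \cite{Gri2} later replaced $h$ by $g=r(n-1)+2(r/p-1)$, and Ajila and Griffeth \cite{AjGr} added a term quadratic in $n$ in type $B$. All of these bounds for $G(r,p,n)$ are within an absolute constant factor of $(h+1)^n$, and \cite{Gri2} proposes that $(g+1)^n$ is the principal term of $\dim R$.

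Our main result, Theorem \ref{main}, gives an absolute constant $\delta>0$ such that
\begin{equation*}
\delta\, e^{\min(r,n)/2500}\le \frac{\dim R}{(h+1)^n}\le 4e^{2\min(r,n)}
\end{equation*}
for all $r,n\ge2$ and all divisors $p$ of $r$. It also gives the limit law
\begin{equation*}
\log\frac{\dim R}{(h+1)^n}\sim r\,\Psi(n/r)\qquad (n\to\infty,\ \log n=o(r)),
\end{equation*}
and shows that, for $n\le r$, the dimension has the order of $(2r/\log2)^n\,n!$ exactly when $n^2/r$ is bounded. We do not obtain a closed formula for $\dim R$ or for $\Psi$.

Section \ref{defs} fixes notation. In Section \ref{relations} we find relations in $R$, and in Section \ref{forests} we turn them into upper bounds by counting forests. Section \ref{models} gives lower bounds for some summands of $R$. Section \ref{splitting} contains the step that links different values of $r$: splitting the singularity $uv=w^r$ into smaller ones shows that the normalized dimension is supermultiplicative in the pair $(r,n)$. These results are combined in Section \ref{final}.

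{\bf Sources of the methods.} The filtration in Section \ref{relations} is a two-sided variant of the descent filtration of Garsia and Stanton \cite{GaSt}. Carlsson and Oblomkov \cite{CaOb} applied that filtration to the diagonal coinvariants of $S_n$ and related its pieces to Hessenberg varieties. Our polynomials $\theta(K,N)$ are modeled on the Hessenberg relations of \cite{AHHM}. Lemma \ref{typeD} is Gordon's argument applied to a tensor power of a rank one Cherednik module; compare \cite{GHL}. Lemma \ref{parking} adapts the deformation of Feigin and Loktev \cite{FeLo}. The family used in Section \ref{splitting} is the familiar deformation of a Kleinian singularity together with its modules, as in \cite{CBH}.

\section{Definitions and the decomposition by types} \label{defs}

Let $S=\CC[x_1,y_1,\dots,x_n,y_n]=\CC[x,y]^{\otimes n}$. The permutation matrices in $G(r,p,n)$ permute the tensor factors, and the diagonal matrices multiply $x_s$ and $y_s$ by mutually inverse roots of unity. The \emph{diagonal coinvariant ring} $R=R_{r,p}$ is the quotient of $S$ by the ideal generated by the invariants without constant term. Write
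\begin{equation*}
D(r,p,n)=\dim R_{r,p}\quad\text{and}\quad D(r,n)=D(r,1,n).
\end{equation*}
In $D(r,n)$ we allow $r\ge1$ and $n\ge0$, with $D(r,0)=1$. A subgroup has more invariants, so
\begin{equation} \label{sandwich}
D(r,r,n)\le D(r,p,n)\le D(r,n).
\end{equation}
As in \cite{Gri1}, we put $h=r(n-1)+r/p$ if $p<r$ and $h=r(n-1)$ if $p=r$. For $r,n\ge2$ the number $h+1$ lies between $r(n-1)$ and $r(n+1)$, and hence
\begin{equation} \label{compare}
\tfrac14(rn)^n\le (h+1)^n\le e\,(rn)^n.
\end{equation}
The same inequalities hold with $g$ in place of $h$.

Put $u=x^r$, $v=y^r$ and $w=xy$, and let $u_s,v_s,w_s$ be the corresponding elements of the $s$th factor of $S$. For $i\in\ZZ/r$ let $M_i$ be the span of the monomials $x^ay^b$ with $a-b\equiv i$ mod $r$. A \emph{type} is an element $\ii=(i_1,\dots,i_n)$ of $(\ZZ/r)^n$, and $S$ is the direct sum of the spaces $M_\ii=M_{i_1}\otimes\cdots\otimes M_{i_n}$.

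The invariant ring is the sum of the spaces $(M_j^{\otimes n})^{S_n}$ for $j=0,r/p,\dots,r-r/p$. The summand with $j=0$ is spanned by the tensors $f^{\otimes n}$ with $f\in M_0$. By Newton's identities it is generated as an algebra by the power sums $P(f)=\sum_s f(x_s,y_s)$. Thus $R_{r,p}=\bigoplus_\ii R_{r,p}(\ii)$, where $R_{r,p}(\ii)$ is the quotient of $M_\ii$ by the span of the elements
\begin{align}
&P(f)F &&\text{for $f\in M_0$ with $f(0)=0$ and $F\in M_\ii$,} \label{R1}\\
&QF &&\text{for $Q\in(M_j^{\otimes n})^{S_n}$ and $F\in M_{(i_1-j,\dots,i_n-j)}$.} \label{R2}
\end{align}
In \eqref{R2}, $j$ runs over the multiples of $r/p$ with $0<j<r$.

We write $a^+=\max(a,0)$. Generating functions will be expressed through the tree function
\begin{equation*}
\tau=\sum_{n\ge1}n^{n-1}\frac{\zeta^n}{n!},\qquad \tau=\zeta e^\tau.
\end{equation*}
Its radius of convergence is $1/e$, and its value at $\zeta=te^{-t}$ is $t$ for $0\le t\le1$.

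\section{Relations in the diagonal coinvariant ring} \label{relations}

In this section $p=1$, and $\CC[w]$ means $\CC[w_1,\dots,w_n]$. The monomials
\begin{equation*}
z^\mu=\prod_s x_s^{\mu_s^+}y_s^{(-\mu_s)^+}\quad\text{for $\mu\in\ZZ^n$}
\end{equation*}
form a $\CC[w]$-basis of $S$, and $z^\mu z^\nu\in\CC[w]z^{\mu+\nu}$. Define $\xi(\mu)\in\RR^n$ by
\begin{equation*}
\xi(\mu)_s=\mu_s+\frac{s}{n+1}.
\end{equation*}
No coordinate of $\xi(\mu)$ is an integer, and neither is the difference of two coordinates. List $\ZZ^n$ so that the Euclidean norm of $\xi(\mu)$ weakly increases. Filter $R$ by the $\CC[w]$-submodules generated by initial segments of the resulting list of monomials. The quotient belonging to $\mu$ is $\CC[w]/\fa_\mu$ for an ideal $\fa_\mu$, and
\begin{equation} \label{sum}
D(r,n)=\sum_\mu\dim\CC[w]/\fa_\mu.
\end{equation}
For disjoint subsets $K$ and $N$ of $\{1,\dots,n\}$ put
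\begin{equation*}
\theta(K,N)=\sum_{k\in K}\prod_{t\in N}(w_k-w_t).
\end{equation*}

\begin{lemma} \label{rel}
Let $\xi=\xi(\mu)$ and let $\{1,\dots,n\}=K\sqcup N\sqcup O$ with $K\neq\emptyset$.
\begin{enumerate}
\item[(a)] If $\xi_k>0$ and $\xi_k-\xi_o>r$ for all $k\in K$ and $o\in O$, then $\fa_\mu$ contains $\theta(K,N)\prod_{k\in K}w_k^{(r-\mu_k)^+}$.
\item[(b)] If $\xi_k<-r$ and $\xi_o-\xi_k>r$ for all $k\in K$ and $o\in O$, then $\fa_\mu$ contains $\theta(K,N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $q(X)=\prod_{t\in N}(X-w_t)$ and $m=|K|$. Let $\sigma_a$ be the $a$th elementary symmetric function of the $u_s$ with $s\in K\cup O$. Since $q(w_t)=0$ for $t\in N$,
\begin{equation*}
\sum_{\substack{K'\subseteq K\cup O\\ |K'|=m}}\Big(\prod_{s\in K'}u_s\Big)\sum_{s\in K'}q(w_s)
=\sum_{a=1}^m(-1)^{a-1}\sigma_{m-a}\sum_{s=1}^n u_s^a\,q(w_s).
\end{equation*}
The right side lies in the ideal generated by the $P(u^aw^l)$ with $a\ge1$, so it is zero in $R$.

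Multiply the left side by $z^\nu$, where $\nu=\mu-r1_K$ and $1_K$ is the indicator vector of $K$. The term indexed by $K'$ lies in $\CC[w]z^{\nu+r1_{K'}}$, and
\begin{equation*}
\|\xi(\nu+r1_{K'})\|^2=\|\xi(\nu)\|^2+mr^2+2r\sum_{s\in K'}\xi(\nu)_s.
\end{equation*}
By hypothesis $\xi(\nu)_k>\xi(\nu)_o$ for $k\in K$ and $o\in O$, so this norm has a strict maximum at $K'=K$. Since $\mu_k\ge0$ for $k\in K$, the term indexed by $K$ is $z^\mu$ times the polynomial in (a). This proves (a).

For (b), replace $u_s$ by $v_s$ and take $\nu=\mu+r1_K$. The norm of $\xi(\nu-r1_{K'})$ again has a strict maximum at $K'=K$, and now $z^\nu\prod_{k\in K}v_k=z^\mu$.
\end{proof}

Fix an integer $b$ with $0\le b\le r$. It controls how many of the relations with a nontrivial monomial factor we use. Let $\xi\in\RR^n$ have no integral coordinate and no integral difference of coordinates. Call an index $s$
\begin{itemize}
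\item \emph{upper} if $\xi_s>r-b$,
\item \emph{central} if $-r<\xi_s<r-b$, and
\item \emph{lower} if $\xi_s<-r$.
\end{itemize}
Let $d$ be the number of central indices, and let $G=\{s\mid r-b<\xi_s<r\}$. Given $J\subseteq G$ and an upper index $j\notin J$, put
\begin{equation*}
K_j=\{k\notin J\mid \xi_k\ge\xi_j\}\quad\text{and}\quad N_j=\{t\notin K_j\mid \xi_t>\xi_j-r\}.
\end{equation*}
For a lower index $j$ put
\begin{equation*}
K_j=\{k\mid \xi_k\le\xi_j\}\quad\text{and}\quad N_j=\{t\mid \xi_j<\xi_t<\xi_j+r\}.
\end{equation*}
Finally define
\begin{equation} \label{omega}
\omega_b(\xi)=d!\sum_{J\subseteq G}b^{|J|}\prod_j|N_j|,
\end{equation}
where the product runs over the noncentral indices outside $J$, and $0^0=1$.

\begin{proposition} \label{piece}
For all $\mu$ we have $\dim\CC[w]/\fa_\mu\le\omega_b(\xi(\mu))$.
\end{proposition}
\begin{proof}
List the monomials $w^\alpha$ with $\alpha\in\{0,\dots,b\}^G$ by weakly decreasing degree, and filter $\CC[w]/\fa_\mu$ by the ideals generated by initial segments. Let $Y_\alpha$ be the cyclic subquotient generated by $w^\alpha$, and put $J=\{s\in G\mid\alpha_s<b\}$. A given $J$ arises from $b^{|J|}$ vectors $\alpha$. So it suffices to prove that $\dim Y_\alpha\le d!\prod_j|N_j|$.

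We claim that $Y_\alpha$ is annihilated by the following $n$ homogeneous polynomials:
\begin{equation} \label{ci}
w_s\ \ (s\in J),\qquad \theta(K_j,N_j)\ \ (j\notin J\text{ noncentral}),\qquad P(w^l)\ \ (1\le l\le d).
\end{equation}
This is clear for the first and third families. For lower $j$ it follows from Lemma \ref{rel}(b). For upper $j$ it follows from Lemma \ref{rel}(a), because the monomial factor there divides $w^\alpha$. Indeed, if $k\in K_j$ and $\mu_k<r$, then $k\in G\setminus J$ and $r-\mu_k\le b=\alpha_k$.

If some $N_j$ is empty, then $\theta(K_j,N_j)$ is a nonzero constant and $Y_\alpha=0$. Otherwise let $a\in\CC^n$ be a common zero of \eqref{ci}, and write $a(X)=\{a_s\mid s\in X\}$. We show that
\begin{equation} \label{values}
a(K_j)\subseteq a(N_j)
\end{equation}
for upper $j\notin J$, by downward induction on $\xi_j$. If $j'$ is the next such index above $j$, then $K_j=K_{j'}\cup\{j\}$ and $N_{j'}\subseteq N_j\cup\{j\}$. Hence $a(K_j)\subseteq a(N_j)\cup\{a_j\}$, and this inclusion is trivial if there is no $j'$. The value of $\theta(K_j,N_j)$ at $a$ is therefore a positive integer multiple of $\prod_{t\in N_j}(a_j-a_t)$. So $a_j\in a(N_j)$, which proves \eqref{values}. Upward induction proves it in the same way for lower $j$.

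Apply \eqref{values} to the lowest upper index outside $J$ and to the highest lower index, when they exist. For these, $N_j$ consists of central indices and members of $J$. Thus the coordinates of $a$ take at most $d$ distinct nonzero values. Their first $d$ power sums vanish, so a Vandermonde determinant gives $a=0$. The polynomials \eqref{ci} are therefore a regular sequence. The ideal they generate has codimension equal to the product of their degrees, which is $d!\prod_j|N_j|$.
\end{proof}

\section{Forests and upper bounds} \label{forests}

\begin{proposition} \label{gf}
Let $b$ be an integer with $0\le b\le r$, and put $\beta=b/r$. Then
\begin{equation*}
\frac{D(r,n)}{r^n\,n!}\le[\zeta^n]\ \frac{\exp\big(b(e^{\beta\tau}-1)\big)}{(2-\beta\tau)e^{-(1-\beta)\tau}-1}.
\end{equation*}
\end{proposition}
\begin{proof}
The hyperplanes on which some $\xi_s$ or $\xi_s-\xi_t$ is an integer cut $\RR^n$ into simplices of volume $1/n!$. The group $S_n$ permutes these simplices freely, and each orbit contains exactly one of the points $\xi(\mu)$. The function $\omega_b$ is symmetric and constant on each simplex. So \eqref{sum} and Proposition \ref{piece} give
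\begin{equation*}
\frac{D(r,n)}{r^n}\le\frac1{r^n}\int_{\RR^n}\omega_b(\xi)\,d\xi=\int_{\RR^n}\omega_b(r\eta)\,d\eta.
\end{equation*}

The product in \eqref{omega} counts the ways to choose a \emph{parent} in $N_j$ for each noncentral $j\notin J$. The parent of an upper index is central, or lies in $J$, or is an upper index with smaller coordinate. The parent of a lower index is central, or is a lower index with larger coordinate. Each choice therefore defines a forest whose roots are the central indices and the members of $J$. The factor $d!$ counts linear orders of the trees with central root, and each of the other trees has weight $b$.

Given the rescaled coordinate $\eta$ of a vertex, the coordinates of its children range independently over the following sets:
\begin{itemize}
\item $(\eta,\eta+1)$ for an upper vertex outside $J$;
\item $(\eta-1,\eta)$ for a lower vertex;
\item $(1-\beta,\eta+1)$ for a vertex in $J$;
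\item $(1-\beta,\eta+1)\cup(\eta-1,-1)$ for a central vertex, where either interval may be empty.
\end{itemize}
The first two sets have length one. Hence the exponential generating function for the branch growing from a nonroot vertex at a given position is $\tau$. The generating functions for a tree rooted in $J$ and for a tree with central root are then
\begin{align*}
U&=\zeta\int_{1-\beta}^1e^{\tau(\eta+\beta)}\,d\eta=e^{\beta\tau}-1,\\
V&=\zeta\int_{-1}^{1-\beta}e^{\tau((\eta+\beta)^++(-\eta)^+)}\,d\eta=2-(2-\beta\tau)e^{-(1-\beta)\tau}.
\end{align*}
A set of trees of the first kind together with a sequence of trees of the second kind has generating function $e^{bU}/(1-V)$.
\end{proof}

\begin{corollary} \label{upper}
For all $r,n\ge1$,
\begin{enumerate}
\item[(a)] $D(r,n)\le e^{(e-1)r}(rn)^n$,
\item[(b)] $D(r,n)\le(2r/\log2)^n\,n!$, and
\item[(c)] $D(r,n)\le e^{2-n^2/(12800r)}\,(2r/\log2)^n\,n!$ if $n\le r$.
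\end{enumerate}
\end{corollary}
\begin{proof}
For $b=r$ the series in Proposition \ref{gf} is $\Phi(\tau)/(1-\tau)$, where $\Phi(t)=\exp(r(e^t-1))$ has nonnegative coefficients $\Phi_k$. Lagrange inversion \cite[Section 5.4]{Sta} gives
\begin{equation*}
[\zeta^n]\frac{\Phi(\tau)}{1-\tau}=[t^n]\,\Phi(t)e^{nt}=\sum_{k=0}^n\Phi_k\frac{n^{n-k}}{(n-k)!}\le\Phi(1)\frac{n^n}{n!}.
\end{equation*}
This proves (a).

For general $b$ put $t=\log2+\beta/8<0.82$ and $\zeta_0=te^{-t}$. By concavity, $(2-s)e^s\ge2+s/2$ for $0\le s\le1$. Hence
\begin{equation*}
(2-\beta t)e^{\beta t}\ge2+\beta/3\ge2e^{\beta/8}=e^t,
\end{equation*}
which says that $V(\zeta_0)\le1$. The series $U$ and $V$ have nonnegative coefficients and no constant term. Induction on $k$ shows that $[\zeta^k](1-V)^{-1}\le\zeta_0^{-k}$, and so
\begin{equation*}
[\zeta^n]\,\frac{e^{bU}}{1-V}\le e^{bU(\zeta_0)}\zeta_0^{-n}.
\end{equation*}
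Here $U(\zeta_0)=e^{\beta t}-1\le2\beta$. The derivative of $s-\log s$ is less than $-1/5$ on $[\log2,0.82]$, so $\zeta_0^{-1}\le(2/\log2)e^{-\beta/40}$. Therefore
\begin{equation*}
D(r,n)\le(2r/\log2)^n\,n!\,\exp\Big(\frac{2b^2-nb/40}{r}\Big).
\end{equation*}
Taking $b=0$ proves (b). For (c) take $b=\lfloor n/160\rfloor$ and use the identity $2b^2-nb/40=2(b-n/160)^2-n^2/12800$.
\end{proof}

\section{Two noncommutative models} \label{models}

We first need Gordon's bound in type $D$, with the types recorded.

\begin{lemma} \label{typeD}
Let $n\ge2$ and suppose that $\ii\in(\ZZ/2)^n$ has $a$ entries equal to zero. Then $\dim R_{2,2}(\ii)\ge n^a(n-1)^{n-a}$.
\end{lemma}
\begin{proof}
Let $L=\CC[x]/(x^{2n-1})$, with even part $L_0$ of dimension $n$ and odd part $L_1$ of dimension $n-1$. Let $X$ be multiplication by $x$, and let $Y$ be the Dunkl operator
\begin{equation*}
Yx^k=\begin{cases}kx^{k-1}&\text{for $k$ even,}\\ (k-2n+1)x^{k-1}&\text{for $k$ odd.}\end{cases}
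\end{equation*}
The coefficient is nonzero for $1\le k\le2n-2$. So $L$ is irreducible, and $X$ and $Y$ generate $\operatorname{End}(L)$. The commutator $[Y,X]$ is a scalar on each of $L_0$ and $L_1$.

Let $\Delta\in L^{\otimes n}$ span $\Lambda^nL_0$. Filter $L^{\otimes n}$ by letting the $k$th step be spanned by the words of length at most $k$ in the $X_s$ and $Y_s$, applied to $\Delta$. This filtration is exhaustive. Each such vector has a definite parity in every factor, so the associated graded space is a cyclic $S$-module, graded by types.

If $f\in M_0$ is a monomial of positive degree, then $\sum_sf(X_s,Y_s)$ preserves the line $\Lambda^nL_0$. A homogeneous element of $(M_1^{\otimes n})^{S_n}$ lifts to a symmetric operator, which sends $\Delta$ into $\Lambda^nL_1=0$. Thus the associated graded module is a quotient of $R_{2,2}$. Its part of type $\ii$ has the dimension of $L_{i_1}\otimes\cdots\otimes L_{i_n}$.
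\end{proof}

A \emph{parking function} is a map $\nu$ from $\{1,\dots,n\}$ to itself such that $|\{s\mid\nu(s)\le j\}|\ge j$ for $0\le j\le n$. The values $0=j_0<j_1<\dots<j_l=n$ at which equality holds are its \emph{breakpoints}, and the $l$ sets $\nu^{-1}(j_{q-1},j_q]$ are its \emph{blocks}. Let $A_n$ be the number of parking functions with a sign attached to each block.

There are $(n+1)^{n-1}$ parking functions, so their exponential generating function is $e^\tau$ (see \cite[Chapter 5]{Sta}). A parking function is a sequence of parking functions with one block. The latter therefore have generating function $T=1-e^{-\tau}$, and
\begin{equation*}
\sum_nA_n\frac{\zeta^n}{n!}=\frac1{1-2T}.
\end{equation*}
The series $T$ has positive coefficients in all positive degrees, and $2T=1$ at $\zeta=(\log2)/2<1/e$. This point is a simple pole of $1/(1-2T)$, and there is no other singularity of the same or smaller modulus. Hence there is an absolute constant $\delta_1>0$ such that
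\begin{equation} \label{An}
A_n\ge\delta_1(2/\log2)^n\,n!\quad\text{for all $n\ge0$.}
\end{equation}

\begin{lemma} \label{parking}
If $n\le i_s\le r-n$ for all $s$, then $\dim R_{r,1}(\ii)\ge A_n$. In particular, $D(r,n)\ge(r-2n)^nA_n$ for $r\ge2n$.
\end{lemma}
\begin{proof}
For $n\le i\le r-n$ we have $M_i=\CC[u,w]x^i\oplus\CC[v,w]y^{r-i}$, with
\begin{equation*}
vx^i=w^iy^{r-i}\quad\text{and}\quad uy^{r-i}=w^{r-i}x^i.
\end{equation*}
Modulo $w^n$, then, $v$ kills the first summand and $u$ kills the second. Each $w_s^n$ lies in the ideal generated by the $P(w^k)$ with $k\ge1$. It follows that $R_{r,1}(\ii)\cong\bigoplus_\epsilon R^\epsilon$, where $\epsilon$ runs over $\{+,-\}^n$ and $R^\epsilon$ is the quotient of $\CC[t_1,w_1,\dots,t_n,w_n]$ by the ideal generated by
\begin{equation} \label{eps}
\sum_sw_s^k\quad(k\ge1)\qquad\text{and}\qquad\sum_{\epsilon_s=+}t_s^aw_s^k,\ \ \sum_{\epsilon_s=-}t_s^aw_s^k\quad(a\ge1,\ k\ge0).
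\end{equation}

Let $\mathcal U$ be the algebra generated by $t$ and $w$ with the relation $wt=t(w-1)$. Its associated graded algebra is $\CC[t,w]$. Let $Q^\epsilon$ be the quotient of $\mathcal U^{\otimes n}$ by the left ideal generated by the elements \eqref{eps}, with $\sum_sw_s^k$ replaced by $\sum_sw_s^k-\sum_{j=1}^nj^k$. Taking leading terms gives $\dim Q^\epsilon\le\dim R^\epsilon$.

Let $\nu$ be a parking function such that $\epsilon$ is constant on each of its blocks. We claim that $(\nu(1),\dots,\nu(n))$ is a joint eigenvalue of $w_1,\dots,w_n$ on $Q^\epsilon$. Summing over $\epsilon$ then proves the lemma.

Let $\mathcal U$ act on the vector space with basis $f_1,\dots,f_n$ by $wf_j=jf_j$ and
\begin{equation*}
tf_j=\begin{cases}0&\text{if $j-1$ is a breakpoint of $\nu$,}\\ f_{j-1}&\text{otherwise.}\end{cases}
\end{equation*}
Put $\Delta=\sum_\sigma\operatorname{sgn}(\sigma)f_{\sigma(1)}\otimes\cdots\otimes f_{\sigma(n)}$, summed over the permutations that map the $q$th block onto $(j_{q-1},j_q]$ for every $q$. Up to sign, $\Delta$ is a product of top exterior powers, one for each block. The sum of $t_s^aw_s^k$ over a block acts on it by a trace, which is zero if $a\ge1$. So $\mathcal U^{\otimes n}\Delta$ is a quotient of $Q^\epsilon$.

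The terms of $\Delta$ have distinct joint eigenvalues, so each lies in $\mathcal U^{\otimes n}\Delta$. Sorting $\nu$ produces a term for which $\sigma(s)\ge\nu(s)$ for all $s$. Applying $\prod_st_s^{\sigma(s)-\nu(s)}$ to this term gives $f_{\nu(1)}\otimes\cdots\otimes f_{\nu(n)}$, and the claim follows.
\end{proof}

\section{Splitting the singularity} \label{splitting}

A \emph{coloring} is a function $\chi:\ZZ\to\CC$ of period $r$, and its values are its \emph{colors}. For a color $c$, let $r_c$ be the number of residues mod $r$ of that color. Define $\pi_c:\ZZ\to\ZZ$ by
\begin{equation*}
\pi_c(0)=0\quad\text{and}\quad\pi_c(k)-\pi_c(k-1)=\begin{cases}1&\text{if $\chi(k)=c$,}\\0&\text{otherwise.}\end{cases}
\end{equation*}
Then $\pi_c(k+r)=\pi_c(k)+r_c$, so $\pi_c$ induces a map $\ZZ/r\to\ZZ/r_c$. Geometrically, we are about to deform the surface $uv=w^r$ to $uv=\prod_c(w-c)^{r_c}$.

\begin{proposition} \label{split}
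Fix a coloring and integers $n_c\ge0$ with $\sum_cn_c=n$.
\begin{enumerate}
\item[(a)] For every type $\ii$,
\begin{equation*}
\dim R_{r,1}(\ii)\ge\sum_{(X_c)}\prod_c\dim R_{r_c,1}\big((\pi_c(i_s))_{s\in X_c}\big),
\end{equation*}
where the sum is over the decompositions $\{1,\dots,n\}=\bigsqcup_cX_c$ with $|X_c|=n_c$.
\item[(b)] Suppose that $r\ge2$, that the color $0$ is taken exactly on the residues $0$ and $1$, and that $n_0\ge2$. Then the same inequality holds with $R_{r,r}$ on the left and $R_{2,2}$ in the factor indexed by $c=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Regard $\CC[x,y]$ as a subring of $\CC[x^{\pm1},w]$ by putting $y=w/x$. Give $x$ degree $1$ and $w$ degree $2$. For integers $i,j,k$ define
\begin{equation*}
z_{jk}=x^{k-j}\prod_{k<m\le j}(w-\chi(m))\quad\text{and}\quad\tM_{j,i}=\bigoplus_{k\equiv i\bmod r}\CC[w]z_{jk}.
\end{equation*}
The space $\tM_{j,i}$ depends only on $i$ and $j$ mod $r$, and the leading forms of its elements span $M_{i-j}$. Since $(l,0]\subseteq(l,k]\cup(k,0]$, we have $z_{0k}z_{kl}\in\CC[w]z_{0l}$. Hence $\tM_{0,j}\tM_{j,i}\subseteq\tM_{0,i}$.

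For $f\in\tM_{0,0}$ let $f_0(w)$ be the coefficient of $x^0$ in $f$. Let $\widetilde R$ be the quotient of $\tM=\bigotimes_s\tM_{0,i_s}$ by the span of the elements
\begin{equation} \label{T1}
\Big(P(f)-\sum_cn_cf_0(c)\Big)F\quad\text{for $f\in\tM_{0,0}$ and $F\in\tM$,}
\end{equation}
together with, in case (b), the elements
\begin{equation} \label{T2}
QF\quad\text{for $0<j<r$, $Q\in(\tM_{0,j}^{\otimes n})^{S_n}$ and $F\in\textstyle\bigotimes_s\tM_{j,i_s}$.}
\end{equation}
Every relation \eqref{R1} or \eqref{R2} with homogeneous factors is the leading form of one of these. So the left side of the asserted inequality is at least $\dim\widetilde R$.

For each color $c$ define a linear map $\phi_c$ on each $\tM_{j,i}$ by
\begin{equation*}
\phi_c\big(x^{k-j}q(w)\big)=x^{\pi_c(k)-\pi_c(j)}q(w+c).
\end{equation*}
These maps are unchanged when $j$ is replaced by $j+r$, and they respect the products $\tM_{0,j}\times\tM_{j,i}\to\tM_{0,i}$. With $\nu=\pi_c(k)-\pi_c(j)$ we have
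\begin{equation} \label{unit}
\phi_c(z_{jk})=x^{\nu^+}y^{(-\nu)^+}q(w)\quad\text{for a polynomial $q$ with $q(0)\ne0$.}
\end{equation}
Thus $\phi_c$ maps $\tM_{j,i}$ into the space $M_{\pi_c(i)-\pi_c(j)}$ formed with $r_c$ in place of $r$. For $f\in\tM_{0,0}$, the constant term of $\phi_c(f)$ is $f_0(c)$.

Given a decomposition $(X_c)$, apply $\phi_c$ to the factors indexed by $X_c$. This yields a map
\begin{equation} \label{target}
\tM\longrightarrow\bigotimes_cR_{r_c,1}\big((\pi_c(i_s))_{s\in X_c}\big),
\end{equation}
where in case (b) we use $R_{2,2}$ for $c=0$. The map kills the elements \eqref{T1}, because the sum of $\phi_c(f)$ over $X_c$ acts on the factor indexed by $c$ as the scalar $n_cf_0(c)$. In case (b) it also kills the elements \eqref{T2}. Indeed, $\pi_0(j)=1$ for $0<j<r$, and $Q$ is symmetric in the factors indexed by $X_0$. In those variables the image of $Q$ is therefore an invariant of $G(2,2,n_0)$ without constant term.

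The map \eqref{target} is $\CC[w_1,\dots,w_n]$-linear if, for $s\in X_c$, we let $w_s$ act on the target as multiplication by $w_s+c$. Multiplication by $w_s$ is nilpotent on the target, so \eqref{unit} shows that the map is surjective. Moreover, the target is supported at the single point of $\CC^n$ whose $s$th coordinate is $c$ for $s\in X_c$. Different decompositions give different points. By the Chinese remainder theorem, $\widetilde R$ maps onto the direct sum of all the targets.
\end{proof}

The normalization suited to this inequality is
\begin{equation*}
E(r,n)=\frac{D(r,n)}{(er)^n\,n!}.
\end{equation*}

\begin{corollary} \label{super}
\begin{enumerate}
\item[(a)] $E(2r,n+n')\ge E(r,n)E(r,n')$.
\item[(b)] Let $r_*\ge1$, $m\ge0$ and $0\le l\le k$ be integers with $r\ge kr_*+2$ and $n_0=n-lm\ge2$. Then
\begin{align*}
D(r,r,n)&\ge\frac{n!}{n_0!}\big(r(n_0-1)\big)^{n_0}\Big(\frac{k^mD(r_*,m)}{m!}\Big)^l\\
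&\ge\frac{(rn)^n}{4}\Big(\frac{kr_*}{r}\Big)^{lm}E(r_*,m)^l.
\end{align*}
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), color the integers by parity. Both maps $\ZZ/2r\to\ZZ/r$ are two-to-one. Summing Proposition \ref{split}(a) over all types gives
\begin{equation*}
D(2r,n+n')\ge\binom{n+n'}{n}2^{n+n'}D(r,n)D(r,n').
\end{equation*}

For (b), give the residues $0$ and $1$ the color $0$. Color the residues $2,\dots,kr_*+1$ by repeating the sequence $1,\dots,k$, and give any remaining residues the color $k+1$. Put $n_c=m$ for $1\le c\le l$ and $n_c=0$ for $c>l$. Now sum Proposition \ref{split}(b) over all types.

The map $\pi_0$ sends one residue to $0$ and $r-1$ residues to $1$. By Lemma \ref{typeD}, the color $0$ contributes a factor of at least
\begin{equation*}
\big(n_0+(r-1)(n_0-1)\big)^{n_0}\ge\big(r(n_0-1)\big)^{n_0}.
\end{equation*}
For $1\le c\le l$, distinct integers of color $c$ differ by at least $k$. So every fiber of $\pi_c:\ZZ/r\to\ZZ/r_*$ has at least $k$ elements, and this color contributes at least $k^mD(r_*,m)$. There are $n!/(n_0!\,m!^l)$ decompositions, which gives the first inequality. The second follows because $n!\,e^n/n^n$ increases with $n$ and $(1-1/n_0)^{n_0}\ge1/4$.
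\end{proof}

\section{The dimension of the diagonal coinvariant ring of $G(r,p,n)$} \label{final}

Put
\begin{equation*}
\gamma=\log\frac{2}{e\log2}=0.05966\ldots
\end{equation*}
and, for $\lambda>0$, define
\begin{equation} \label{Psi}
\Psi(\lambda)=\sup_{r_*,\,m\ge1}\ \min\Big(\frac1{r_*},\frac\lambda m\Big)\log E(r_*,m).
\end{equation}

\begin{theorem} \label{main}
Let $R$ be the diagonal coinvariant ring of $G(r,p,n)$, where $r,n\ge2$ and $p$ divides $r$. There is an absolute constant $\delta>0$ for which the following hold.
\begin{enumerate}
\item[(a)] For all $r$, $p$ and $n$,
\begin{equation*}
\delta\,e^{\min(r,n)/2500}\le\frac{\dim R}{(h+1)^n}\le4e^{2\min(r,n)}.
\end{equation*}
\item[(b)] If $n\le r$, then
\begin{equation*}
\delta\,e^{-8n^2/r}\le\frac{\dim R}{(2r/\log2)^n\,n!}\le e^{2-n^2/(12800r)}.
\end{equation*}
\item[(c)] Along every sequence of triples $(r,p,n)$ with $n\to\infty$ and $\log n=o(r)$,
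\begin{equation*}
\log\frac{\dim R}{(h+1)^n}=(1+o(1))\,r\,\Psi(n/r).
\end{equation*}
The inequality $\ge$ holds whenever $\min(r,n)\to\infty$.
\item[(d)] The function $\Psi$ is positive, continuous, nondecreasing and concave. It satisfies
\begin{equation*}
\lim_{\lambda\to0}\frac{\Psi(\lambda)}{\lambda}=\gamma\quad\text{and}\quad\frac1{2500}<\lim_{\lambda\to\infty}\Psi(\lambda)\le e-1.
\end{equation*}
\end{enumerate}
The same statements hold with $g$ in place of $h$.
\end{theorem}
\begin{proof}
Write $\ell=\log(\dim R/(rn)^n)$ and $F(r,n)=\log E(r,n)$. By \eqref{compare} it is enough to estimate $\ell$, and the choice between $h$ and $g$ does not matter. We use the inequalities $n^n\le n!\,e^n\le e\sqrt n\,n^n$. With Corollary \ref{upper} and \eqref{sandwich} they give
\begin{equation} \label{Fup}
F(r,n)\le\min\big((e-1)r,\ \gamma n\big)\quad\text{and}\quad\ell\le F(r,n)+1+\tfrac12\log n.
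\end{equation}
Lemma \ref{parking} and \eqref{An} give
\begin{equation} \label{Flow}
F(r_*,m)\ge m\big(\gamma+\log(1-2m/r_*)\big)+\log\delta_1\quad\text{for $r_*>2m$.}
\end{equation}

Fix $r_*,m\ge1$ with $F(r_*,m)\ge0$. Apply Corollary \ref{super}(b) with
\begin{equation*}
k=\Big\lfloor\frac{r-2}{r_*}\Big\rfloor\quad\text{and}\quad l=\min\Big(k,\Big\lfloor\frac{n-2}m\Big\rfloor\Big).
\end{equation*}
Since $r\le(k+2)r_*$ and $l\le k$, we have $(kr_*/r)^{lm}\ge e^{-2m}$. Also $l\ge\min(r/r_*,n/m)-3$. Using \eqref{sandwich}, we obtain
\begin{equation} \label{key}
\ell\ge\min\Big(\frac r{r_*},\frac nm\Big)F(r_*,m)-C(r_*,m),
\end{equation}
where the constant $C(r_*,m)$ does not depend on $r$, $p$ or $n$.

We prove (a). We have
\begin{equation*}
\tfrac3{200}(\gamma+\log0.97)>0.00043>\tfrac1{2500}.
\end{equation*}
By \eqref{Flow}, there is therefore a pair with $m/r_*=3/200$ and $F(r_*,m)>r_*/2500$. For this pair $m<r_*$, so \eqref{key} gives the lower bound in (a). For the upper bound, Corollary \ref{upper}(a) gives $\ell\le2r$, and \eqref{Fup} gives $\ell\le2n$.

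We prove (b). The upper bound is Corollary \ref{upper}(c). If $r<4n$, then Corollary \ref{super}(b) with $k=l=0$ gives $\dim R\ge r^nn!/4$. This suffices, since $((\log2)/2)^n\ge e^{-2n}\ge e^{-8n^2/r}$. If $r\ge4n$, use the first inequality of that corollary with $k=l=1$, $r_*=r-2$ and $m=n-2$. Together with Lemma \ref{parking} it gives
\begin{equation*}
\dim R\ge\binom n2r^2D(r-2,n-2)\ge\binom n2r^2(r-2n)^{n-2}A_{n-2}.
\end{equation*}
The lower bound now follows from \eqref{An} and $(1-2n/r)^n\ge e^{-4n^2/r}$.

Next we prove (d), apart from concavity. Some $F(r_*,m)$ is positive, so only such pairs matter in \eqref{Psi}. Hence $\Psi$ is positive and nondecreasing, and $\Psi(\lambda)/\lambda$ is nonincreasing. It is finite by \eqref{Fup}, and the two monotonicity properties make it continuous. Moreover,
\begin{equation*}
\Psi(\infty):=\lim_{\lambda\to\infty}\Psi(\lambda)=\sup\frac{F(r_*,m)}{r_*}\quad\text{and}\quad\lim_{\lambda\to0}\frac{\Psi(\lambda)}\lambda=\sup\frac{F(r_*,m)}m.
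\end{equation*}
The first supremum lies in $(1/2500,e-1]$, by \eqref{Fup} and the proof of (a). The second equals $\gamma$, by \eqref{Fup} and \eqref{Flow}.

We prove (c). Taking $(r_*,m)=(r,n)$ in \eqref{Psi} gives $F(r,n)\le r\Psi(n/r)$. The monotonicity properties give $r\Psi(n/r)\ge\Psi(1)\min(r,n)$. If $n\to\infty$ and $\log n=o(r)$, the term $1+\frac12\log n$ in \eqref{Fup} is therefore negligible, and $\ell\le(1+o(1))r\Psi(n/r)$.

For the reverse inequality assume only that $\min(r,n)\to\infty$. Passing to subsequences, we may suppose that $n/r\to\lambda\in[0,\infty]$. If $\lambda>0$, divide \eqref{key} by $r$, pass to the limit, and take the supremum over $(r_*,m)$. This gives
\begin{equation*}
\liminf\ell/r\ge\Psi(\lambda)=\lim\Psi(n/r)>0.
\end{equation*}
If $\lambda=0$, divide by $n$ instead to get $\liminf\ell/n\ge\gamma=\lim\,(r/n)\Psi(n/r)$. This proves (c).

Finally, (c) shows that $F(r,n)/r\to\Psi(\lambda)$ when $r\to\infty$ and $n/r\to\lambda\in(0,\infty)$. Corollary \ref{super}(a) then gives $2\Psi((\lambda+\lambda')/2)\ge\Psi(\lambda)+\Psi(\lambda')$. Since $\Psi$ is continuous, it is concave.
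\end{proof}

The theorem also measures the accuracy of Gordon's bound over all irreducible complex reflection groups $W$. If $W$ has rank $n$, with $N$ reflections and $N^*$ reflecting hyperplanes, put $h=(N+N^*)/n$ and let $R_W$ be its diagonal coinvariant ring.

\begin{corollary}
The ratio $\dim R_W/(h+1)^n$ is bounded on a family of irreducible complex reflection groups if and only if $\min(n,h/n)$ is bounded on that family. Furthermore,
\begin{equation*}
\lim_{n\to\infty}\ \sup_{\operatorname{rank}W=n}\frac{(\dim R_W)^{1/n}}{h+1}=\frac2{e\log2}=1.0614\ldots
\end{equation*}
\end{corollary}
\begin{proof}
There are finitely many exceptional groups. For symmetric groups the ratio is $1$ by \cite{Hai2}, and $h/n\le2$. For the cyclic group of order $r$ the ratio is $(2r-1)/(r+1)$, and $n=1$. Every other group is some $G(r,p,n)$ with $r,n\ge2$, and then $r/2\le h/n\le r$. So the first assertion follows from Theorem \ref{main}(a). For the second, use Stirling's formula together with Corollary \ref{upper}(b) for the upper bound, and Theorem \ref{main}(b) at $r=n^2$ for the lower bound.
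\end{proof}

\vspace{.1 in}

{\bf Question.} Is there a closed formula for $\Psi$, and does Theorem \ref{main}(c) hold whenever $\min(r,n)\to\infty$? When $n$ is exponentially large in $r$, our estimates only place $\frac1r\log(\dim R/(h+1)^n)$ between $\Psi(\infty)-o(1)$ and $e-1+o(1)$. We also do not know whether $\dim R/(h+1)^n$ converges when $r$ and $p$ are fixed and $n\to\infty$.

\begin{thebibliography}{AHHM}

\bibitem[AHHM]{AHHM} H. Abe, M. Harada, T. Horiguchi and M. Masuda, \emph{The cohomology rings of regular nilpotent Hessenberg varieties in Lie type A}, Int. Math. Res. Not. (2019).

\bibitem[AjGr]{AjGr} C. Ajila and S. Griffeth, \emph{Representation theory and the diagonal coinvariant ring of the type B Weyl group}, arXiv:2110.03077.

\bibitem[CaOb]{CaOb} E. Carlsson and A. Oblomkov, \emph{Affine Schubert calculus and double coinvariants}, arXiv:1801.09033.

\bibitem[CBH]{CBH} W. Crawley-Boevey and M. Holland, \emph{Noncommutative deformations of Kleinian singularities}, Duke Math. J. 92 (1998).

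\bibitem[FeLo]{FeLo} B. Feigin and S. Loktev, \emph{Deformation of Weyl modules and generalized parking functions}, arXiv:math/0312158.

\bibitem[GaSt]{GaSt} A. Garsia and D. Stanton, \emph{Group actions on Stanley--Reisner rings and invariants of permutation groups}, Adv. Math. 51 (1984).

\bibitem[Gor]{Gor} I. Gordon, \emph{On the quotient ring by diagonal invariants}, Invent. Math. 153 (2003).

\bibitem[GoGr]{GoGr} I. Gordon and S. Griffeth, \emph{Catalan numbers for complex reflection groups}, Amer. J. Math. 134 (2012).

\bibitem[Gri1]{Gri1} S. Griffeth, \emph{Towards a combinatorial representation theory for the rational Cherednik algebra of type $G(r,p,n)$}, arXiv:math/0612733.

\bibitem[Gri2]{Gri2} S. Griffeth, \emph{The diagonal coinvariant ring of a complex reflection group}, arXiv:2112.01419.

\bibitem[GHL]{GHL} N. Guay, D. Hernandez and S. Loktev, \emph{Double affine Lie algebras and finite groups}, arXiv:0901.3205.

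\bibitem[Hai1]{Hai1} M. Haiman, \emph{Conjectures on the quotient ring by diagonal invariants}, J. Algebraic Combin. 3 (1994).

\bibitem[Hai2]{Hai2} M. Haiman, \emph{Vanishing theorems and character formulas for the Hilbert scheme of points in the plane}, Invent. Math. 149 (2002).

\bibitem[Sta]{Sta} R. Stanley, \emph{Enumerative combinatorics, Volume 2}, Cambridge University Press, 1999.

\bibitem[Val]{Val} R. Vale, \emph{Rational Cherednik algebras and diagonal coinvariants of $G(m,p,n)$}, arXiv:math/0505416.

\end{thebibliography}

\end{document}
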